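\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{Boij--S\"oderberg decompositions, torsion, and Bridgeland stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
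\maketitle

\section*{Introduction}

We study how the cohomology table of a coherent sheaf on projective space constrains its subobjects. This leads to the answer to a question of Eisenbud and Schreyer about torsion subsheaves, and to the solution of a problem of Anghel and Chindea about Bridgeland stability on the plane. The ground field is $\mathbb C$ throughout.

The cohomology table $\gamma(F)$ of a coherent sheaf $F$ on $\PP^n$ is the collection of the numbers $h^j(F(t))$. The simplest tables are the supernatural ones $\gamma^z$, indexed by sequences of integers $z=(z_1>\dots>z_s)$ with $0\leq s\leq n$. They have Hilbert polynomial $P_z(t)=\prod (t-z_j)$ and at most one nonzero entry for each $t$. Eisenbud and Schreyer \cite{ES1,ES2} proved that every cohomology table has a unique expansion
\[
 \gamma(F)=\sum_{z\in\cZ}q_z\gamma^z,\qquad q_z>0,
\]
over a chain $\cZ$ of such sequences. This is the Boij--S\"oderberg decomposition. It is a finite sum for vector bundles, and an infinite series in general.

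The decomposition is purely numerical, and it is a basic problem to find out what it says about $F$ itself. Erman and Sam \cite{ErS} realize it in many cases after a Fourier--Mukai transform. More recently, Anghel and Chindea \cite[Theorem A]{AC} showed that the polygon built from the ranks and degrees of the terms $q_z\gamma^z$ lies above the Harder--Narasimhan polygon of a vector bundle $F$.

Our first result concerns torsion. Eisenbud and Schreyer \cite{ES2} asked whether a sheaf must be torsion-free if its series involves only tables of vector bundles. The case of $\PP^2$ is treated in \cite{AC}. A short argument gives the following in every dimension.

\begin{theoremA}(Theorem~\ref{thm:A})
Let $F$ be a coherent sheaf on $\PP^n$. Then $s!$ times the sum of the $q_z$ over all sequences $z$ of length $s$ equals the arithmetic degree of $F$ in dimension $s$. In particular, $F$ is torsion-free if and only if all sequences in its decomposition have length $n$.
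\end{theoremA}

We then turn to the Bridgeland stability conditions $\sigma_{\alpha,\beta}$ on $\PP^2$ \cite{Br,AB,ABCH}, where $\alpha>0$ and $\beta\in\RR$. Here a subobject of a sheaf in the heart $\cA_\beta$ need not be a subsheaf, and may have larger rank. The Harder--Narasimhan polygon of an object $E$ of $\cA_\beta$ is encoded by the function
\[
 \Lambda_E(\nu)=\max_{A\subseteq E}B_\nu(A),\qquad B_\nu=\ch_2^\beta-\tfrac{\alpha^2}{2}\ch_0-\nu\ch_1^\beta .
\]
The linear form $B_\nu$ depends only on the Hilbert polynomial, so it can be evaluated on $P_z$. Anghel and Chindea \cite[Theorem E]{AC} proved that their comparison of polygons persists for a given vector bundle when $\alpha\gg0$. We determine exactly where it holds for all sheaves at once.

\begin{theoremB}(Theorem~\ref{thm:B})
The inequality
\[
 \Lambda_F(\nu)\leq\sum_{z\in\cZ}q_z\max\{B_\nu(P_z),0\}
\]
holds for all coherent sheaves $F\in\cA_\beta$ and all $\nu\in\RR$ if and only if $\alpha^2\geq(\beta-k)(k+1-\beta)$ for every integer $k$. In particular it holds whenever $\alpha\geq\frac12$.
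\end{theoremB}

In the remaining half-discs, supernatural bundles themselves can be unstable. For this reason \cite{AC} proposes to compare a bundle $F$ with a \emph{supernatural model}, that is, with a direct sum of supernatural bundles realizing a multiple of the decomposition of $F$. It is left open there whether the polygon of $F$ lies below that of the model for every $\alpha>0$ and every $\beta$ smaller than the slopes of the summands. The statement is verified in \cite{AC} for $F=\OO\oplus E$, with $E$ stable, $c_1(E)=0$ and $c_2(E)=2$. Our main result is that it always holds.

\begin{theoremC}(Theorem~\ref{thm:C} and Corollary~\ref{cor:bundles})
Let $F$ be a vector bundle on $\PP^2$, and let $G$ be a supernatural model with $\gamma(G)=m\gamma(F)$. If $\beta$ is smaller than the slopes of the summands of $G$, then for every $\alpha>0$ the $\sigma_{\alpha,\beta}$-Harder--Narasimhan polygon of $F^{\oplus m}$ lies on or below that of $G$.
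\end{theoremC}

We prove the corresponding inequality for arbitrary coherent sheaves. The bound is optimal on every ray of tables of vector bundles, since the model attains it.

The proofs of Theorems B and C rest on partial vanishing. If one cuts the Harder--Narasimhan filtration of $F$ at a slope $\nu$, each of the two pieces has no cohomology in certain degrees over an explicit range of twists. We show that the chain of $F$ crosses the hyperplane $B_\nu=0$ at roots lying in these ranges, and write $B_\nu$ in terms of the Euler characteristics at those roots. Truncated Euler characteristics of the kind we use go back to \cite{ES1}, and the idea of bounding subobjects with them is due to \cite{AC}. Deriving vanishing from the stability of line bundles is a standard device, used for instance in \cite{Ma}.

Section 1 recalls the decomposition and proves Theorem A. Section 2 contains the vanishing statements. Theorems B and C are proved in Section 3.

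\section{Supernatural series and associated subvarieties}

In this section we fix notation for cohomology tables, and read off the dimensions of the associated subvarieties of a sheaf from its decomposition.

A \emph{root sequence} of length $s$, where $0\leq s\leq n$, is a sequence of integers $z=(z_1>\dots>z_s)$. We put $z_j=-\infty$ for $j>s$ and compare root sequences termwise. A \emph{chain} is a totally ordered set of root sequences. Let
\[
 P_z(t)=\prod_{j=1}^s(t-z_j),\qquad
 \gamma^z_{j,t}=\begin{cases}|P_z(t)|&\text{if exactly $j$ of the roots exceed $t$,}\\ 0&\text{otherwise.}\end{cases}
\]
A sheaf is \emph{supernatural} of type $z$ if its cohomology table is a positive multiple of $\gamma^z$. Such sheaves exist for every $z$, and one can take them to be vector bundles on a linear subspace of dimension $s$ \cite[Theorem 0.4]{ES1}.

\begin{thm}[{\cite{ES2}, \cite[Theorem 0.5]{ES1}}]\label{thm:ES}
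For every coherent sheaf $F$ on $\PP^n$ there are a unique chain $\cZ$ and unique positive real numbers $q_z$ such that
\[
 h^j(F(t))=\sum_{z\in\cZ}q_z\gamma^z_{j,t}\qquad\text{for all $j$ and $t$.}
\]
If $F$ is a vector bundle, then $\cZ$ is finite, its elements have length $n$, and the $q_z$ are rational.
\end{thm}

The \emph{arithmetic degree} of $F$ in dimension $s$, introduced in \cite{BM}, is
\[
 a_s(F)=\sum_{\dim W=s}\length H^0_{\mathfrak m_W}(F_W)\cdot\deg W .
\]
Here $W$ runs over the subvarieties of $\PP^n$, $F_W$ is the stalk at the generic point of $W$, and $\mathfrak m_W$ is the maximal ideal there. Thus $a_s(F)>0$ precisely when $F$ has an associated subvariety of dimension $s$.

\begin{thm}\label{thm:A}
Let $F$ be a coherent sheaf on $\PP^n$, and let $\cZ_s\subseteq\cZ$ be the set of sequences of length $s$ in its decomposition. Then
\[
 a_s(F)=s!\sum_{z\in\cZ_s}q_z\qquad\text{for all $0\leq s\leq n$.}
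\]
\end{thm}

\begin{proof}
We compute the limit of $m^{-s}h^s(F(-m))$ as $m\to\infty$ in two ways. For $m\gg0$, Serre duality and Serre vanishing give
\[
 H^s(F(-m))^*\simeq\Ext^{n-s}(F,\omega(m))\simeq H^0\big(\mathcal Ext^{n-s}(F,\omega)(m)\big).
\]
The support of $\mathcal Ext^{n-s}(F,\omega)$ has dimension at most $s$. By local duality, its length at the generic point of an $s$-dimensional subvariety $W$ equals that of $H^0_{\mathfrak m_W}(F_W)$. Hence the limit is $a_s(F)/s!$.

For the second computation choose an integer $M\geq1$ such that $H^j(F(t))=0$ for all $j>0$ and $t\geq M-n$. Let $z\in\cZ$ have positive length. One of the integers $t=z_1-1,\dots,z_1-n$ is not a root, and for this $t$ we have $\gamma^z_{j,t}\neq0$ for some $j>0$. Therefore $z_1<M$. It follows that
\begin{equation}\label{eqn:dom}
 \sum_{z\in\cZ}q_zP_z(M)=h^0(F(M))<\infty .
\end{equation}

Now let $m\geq M$, and suppose that $\gamma^z_{s,-m}\neq0$. This entry is the product of the $s$ factors $z_j+m\leq2m$ with $j\leq s$, and of the factors $-m-z_j\leq M-z_j$ coming from the remaining roots. Since $M-z_j\geq1$ for every root, we obtain
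\[
 m^{-s}\gamma^z_{s,-m}\leq2^sP_z(M)\qquad\text{for all $z\in\cZ$ and $m\geq M$.}
\]
For fixed $z$, the left-hand side tends to $1$ if $z$ has length $s$, and is zero for $m\gg0$ otherwise. By \eqref{eqn:dom} and dominated convergence, $m^{-s}h^s(F(-m))$ tends to $\sum_{z\in\cZ_s}q_z$.
\end{proof}

\begin{cor}
The lengths of the root sequences occurring in the decomposition of $F$ are exactly the dimensions of the associated subvarieties of $F$. In particular, $F$ is torsion-free if and only if its decomposition involves only tables of vector bundles on $\PP^n$. \qed
\end{cor}

\section{Partial vanishing along a Harder--Narasimhan filtration}

From now on we work on $\PP^2$. Our aim here is to bound the Euler characteristics of a step in the Harder--Narasimhan filtration of a sheaf in terms of the cohomology of that sheaf.

Fix $\alpha>0$ and $\beta\in\RR$, and write
\[
 \ch_1^\beta=\ch_1-\beta\ch_0,\qquad \ch_2^\beta=\ch_2-\beta\ch_1+\tfrac{\beta^2}{2}\ch_0 .
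\]
The heart $\cA_\beta$ consists of the complexes $E$ with cohomology sheaves in degrees $-1$ and $0$ such that all Mumford Harder--Narasimhan slopes of $\mathcal H^{-1}(E)$ are at most $\beta$, and all those of $\mathcal H^0(E)$ exceed $\beta$. Torsion sheaves have slope $+\infty$. On $\cA_\beta$ one has $\ch_1^\beta\geq0$, and the \emph{$\sigma$-slope} of a nonzero object is
\[
 \big(\ch_2^\beta-\tfrac{\alpha^2}{2}\ch_0\big)/\ch_1^\beta\in\RR\cup\{+\infty\}.
\]
We need two known facts, for which see \cite{Br,AB,ABCH,MS} and \cite[Corollary 3.11]{BMS}.
\begin{enumerate}
\item These data define a Bridgeland stability condition $\sigma=\sigma_{\alpha,\beta}$. In particular, the numerator above is positive when the denominator vanishes, and objects of $\cA_\beta$ have Harder--Narasimhan filtrations.
\item The objects $\OO(k)$ for $k>\beta$, and $\OO(k)[1]$ for $k\leq\beta$, are $\sigma$-semistable.
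\end{enumerate}

\begin{defi}
Let $E\in\cA_\beta$ have Harder--Narasimhan factors $G_1,\dots,G_r$. The \emph{Harder--Narasimhan polygon} of $E$ is the concave polygon which starts at the origin and has successive edges $(\ch_1^\beta,\ \ch_2^\beta-\frac{\alpha^2}{2}\ch_0)(G_j)$. For $\nu\in\RR$ set
\[
 B_\nu=\ch_2^\beta-\tfrac{\alpha^2}{2}\ch_0-\nu\ch_1^\beta,\qquad
 \Lambda_E(\nu)=\sum_{j=1}^r\max\{B_\nu(G_j),0\}=\max_{A\subseteq E}B_\nu(A).
\]
\end{defi}

The function $\Lambda_E$ is continuous and non-increasing. It is additive on direct sums, and satisfies $\Lambda_E(\nu)\geq\max\{B_\nu(E),0\}$. The height of the polygon over a point $x$ is $\inf_\nu(\Lambda_E(\nu)+\nu x)$. So if $E$ and $E'$ have the same Chern character, the polygon of $E$ lies on or below that of $E'$ exactly when $\Lambda_E\leq\Lambda_{E'}$.

Given $\nu$, put
\[
 c=\beta+\nu,\qquad \rho=\sqrt{\nu^2+\alpha^2},\qquad s_1=c-\rho,\qquad s_2=c+\rho .
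\]
Then $s_1<\beta<s_2$, and
\begin{equation}\label{eqn:line}
 B_\nu(\OO(k))=\tfrac12(k-s_1)(k-s_2),\qquad (\beta-s_1)(s_2-\beta)=\alpha^2 .
\end{equation}
We call $\nu$ \emph{general} if neither $s_1$ nor $s_2$ is an integer. This excludes countably many values.

\begin{prop}\label{prop:vanishing}
Let $F\in\cA_\beta$ be a coherent sheaf, and let $A\subseteq F$ be the step of its Harder--Narasimhan filtration made up of the factors of $\sigma$-slope greater than $\nu$, so that $\Lambda_F(\nu)=B_\nu(A)$. Then $A$ is a sheaf, and for integers $t$ one has
\begin{align}
 \chi(A(t))&\leq h^0(F(t))&&\text{if }-s_2-3<t<-s_1,\label{eqn:I}\\
 \chi(A(t))&\geq h^0(F(t))-h^1(F(t))&&\text{if }t<-s_2,\label{eqn:II}\\
 \chi(A(t))&=h^0(F(t))&&\text{if }-s_1-3<t<-s_2.\label{eqn:III}
\end{align}
\end{prop}

\begin{proof}
Let $Q=F/A$ be the quotient in $\cA_\beta$. Its Harder--Narasimhan factors have $\sigma$-slope at most $\nu$. Since $\mathcal H^{-1}(A)$ injects into $\mathcal H^{-1}(F)=0$, the object $A$ is a sheaf.

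By \eqref{eqn:line}, the semistable objects $\OO(k)$ with $k>s_2$, and $\OO(k)[1]$ with $s_1<k\leq\beta$, have $\sigma$-slope greater than $\nu$. Hence they admit no nonzero map to $Q$. There are no negative Ext groups between objects of $\cA_\beta$, and $H^j(Q(-k))=\Hom(\OO(k),Q[j])$. This gives
\[
 H^0(Q(t))=0\ \text{ for }t<-s_2,\qquad H^{-1}(Q(t))=0\ \text{ for }t<-s_1 .
\]
Likewise, $\OO(k)$ with $\beta<k<s_2$, and $\OO(k)[1]$ with $k<s_1$, have $\sigma$-slope smaller than $\nu$, and so receive no nonzero map from $A$. By Serre duality $H^j(A(-k-3))^*=\Hom(A,\OO(k)[2-j])$, whence
\[
 H^2(A(t))=0\ \text{ for }t>-s_2-3,\qquad H^1(A(t))=0\ \text{ for }t>-s_1-3 .
\]

Now consider the exact sequence
\[
 H^{-1}(Q(t))\to H^0(A(t))\to H^0(F(t))\to H^0(Q(t))\to H^1(A(t))\to H^1(F(t)).
\]
In the range of \eqref{eqn:I} we get $\chi(A(t))\leq h^0(A(t))\leq h^0(F(t))$. For $t<-s_2$ we get $h^0(A(t))=h^0(F(t))$ and $h^1(A(t))\leq h^1(F(t))$, which proves \eqref{eqn:II}. If moreover $t>-s_1-3$, then $A(t)$ has no higher cohomology, and \eqref{eqn:III} follows.
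\end{proof}

By Riemann--Roch, the Chern character and the Hilbert polynomial on $\PP^2$ determine each other linearly. We may therefore regard $B_\nu$ as a linear form on the space of real polynomials of degree at most two.

\begin{cor}\label{cor:linear}
Suppose that $\nu$ is general and that the interval $(s_1,s_2)$ contains no integer. Put $k=\lfloor s_1\rfloor$. Then there are real numbers $u_1,u_2,u_3$ such that
\[
 \Lambda_F(\nu)=\sum_{j=1}^3u_j\,h^0(F(-k-j))
\]
for every coherent sheaf $F\in\cA_\beta$.
\end{cor}

\begin{proof}
By Lagrange interpolation we can write $B_\nu(P)=\sum_{j=1}^3 u_jP(-k-j)$. Since $k<s_1<s_2<k+1$, all three twists lie in the range of \eqref{eqn:III}.
\end{proof}

\section{Comparison with the supernatural model}

We come to the proofs of Theorems B and C. In view of Corollary~\ref{cor:linear}, the main work is to treat the case in which there is an integer between $s_1$ and $s_2$.

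\begin{prop}\label{prop:main}
Let $F\in\cA_\beta$ be a coherent sheaf with decomposition $\gamma(F)=\sum_{z\in\cZ}q_z\gamma^z$. If $\nu$ is general and $(s_1,s_2)$ contains an integer, then
\[
 \Lambda_F(\nu)\leq\sum_{z\in\cZ}q_z\max\{B_\nu(P_z),0\}.
\]
\end{prop}

We first locate a suitable sign change of $B_\nu$ along the chain. It is convenient to relabel the root sequences. For integers $i\leq l$ write
\[
 [i,l]=(-i-1,\,-l-2),\qquad [i,\infty]=(-i-1),
\]
and let $[\infty,\infty]$ be the empty sequence. Write $[i,l]\preceq[i',l']$ if $i\leq i'$ and $l\leq l'$. This reverses the termwise order on roots, so the chains are the same. The sheaf $\OO(i)$ has type $[i,i]$, and $\OO_L(i)$ has type $[i,\infty]$ for a line $L$.

Put $b(z)=B_\nu(P_z)$. From \eqref{eqn:line} and the identity
\[
 P_{[i,l]}(t)=2\chi(\OO(i+t))+(l-i)\chi(\OO_L(i+t))
\]
we find $b[\infty,\infty]=1$, $b[i,\infty]=i-c-\frac12$, and for finite $l$
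\begin{equation}\label{eqn:b}
\begin{aligned}
 b[i,l]&=(i-s_1)(i-s_2)+(l-i)\big(i-c-\tfrac12\big)\\
 &=(i-c)(l-c)-\rho^2-\tfrac12(l-i).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:crossing}
Let $\nu$ be as in Proposition~\ref{prop:main}, and let $\cM$ be a maximal chain. Then $\cM$ contains two consecutive elements $y=[i,l]\prec y'$ such that
\[
 b(y)\leq0<b(y'),\qquad s_1<i<s_2,\qquad l>s_2-1 .
\]
Moreover, either $y'=[i+1,l]$, or $l$ is finite and $y'=[i,l+1]$.
\end{lem}

\begin{proof}
Let $i_0$ and $i_1$ be the smallest and the largest integer in $(s_1,s_2)$. Then $i_0-\frac12<c<i_1+\frac12$. The formulas for $b$ show that
\begin{enumerate}
\item[(a)] $b[i,l]>0$ if $i>i_1$;
\item[(b)] $b[i,l]<0$ if $i=i_0$;
\item[(c)] $b[i,l]<0$ if $i_0\leq i\leq l\leq i_1$.
\end{enumerate}
For (c), use the second line of \eqref{eqn:b} together with $|i-c|,|l-c|<\rho$.

The chain $\cM$ has an element with first entry $i_0$. Otherwise we could adjoin $[i_0,l]$, where $l$ is the supremum of $i_0$ and of all $l'$ such that $[i',l']\in\cM$ for some $i'<i_0$. By (a) and (b), there is thus a largest $i$ which occurs as the first entry of an element of $\cM$ with $b\leq0$, and $i_0\leq i\leq i_1$.

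We claim that there is a largest element $y=[i,l]$ of $\cM$ with $b(y)\leq0$. This is clear unless infinitely many finite values of $l$ qualify. In that case $i-c-\frac12\leq0$ by \eqref{eqn:b}, and $[i,\infty]$ is comparable with every element of $\cM$. It then belongs to $\cM$, and we take $y=[i,\infty]$.

Next we find the successor of $y$. If $l=i$, or if $\cM$ contains some $[i,l']$ with $l'>l$, then $[i,l+1]$ is comparable with every element of $\cM$. In all other cases $[i+1,l]$ is. By maximality, $y$ has a successor $y'$ of one of the stated forms, and $b(y')>0$ by the choice of $y$. Finally, if $l<i_1$, then (c) would give $b(y')<0$. Hence $l\geq i_1>s_2-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Extend $\cZ$ to a maximal chain. Take $y=[i,l]$ and $y'$ as in Lemma~\ref{lem:crossing}, and $A\subseteq F$ as in Proposition~\ref{prop:vanishing}. We construct a linear form $\Phi$, involving finitely many entries of a table, such that
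\begin{equation}\label{eqn:Phi}
 B_\nu(A)\leq\Phi(\gamma(F)),\qquad
 \Phi(\gamma^z)=\begin{cases}b(z)&\text{if }z\succeq y',\\ 0&\text{if }z\preceq y.\end{cases}
\end{equation}
This suffices, since every $z\in\cZ$ falls under one of the two cases.

Put $t_1=-i-1$ and, if $l$ is finite, $t_2=-l-2$. These are the roots of $y$. By the bounds in Lemma~\ref{lem:crossing}, the inequality \eqref{eqn:I} applies to $t_1$ and $t_1-1$, and \eqref{eqn:II} applies to $t_2$ and $t_2-1$. Note also that $b[i,i]<0$, since $s_1<i<s_2$.

For a table $\gamma$ write $\tau_t(\gamma)=\gamma_{0,t}-\gamma_{1,t}$. By the definition of supernatural tables,
\begin{equation}\label{eqn:trunc}
 \gamma^z_{0,t}=\begin{cases}P_z(t)&\text{if }z_1\leq t,\\ 0&\text{if }z_1\geq t,\end{cases}
 \qquad
 \tau_t(\gamma^z)=\begin{cases}P_z(t)&\text{if }z_2\leq t,\\ 0&\text{if }z_2\geq t.\end{cases}
\end{equation}
We distinguish three cases.

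\smallskip
\emph{Case 1: $l$ is finite and $y'=[i+1,l]$.} The roots of $y'$ are $t_1-1>t_2$. Write
\[
 B_\nu(P)=u_0P(t_1)+u_1P(t_1-1)-vP(t_2).
\]
Each of the polynomials $P_{y'}$, $P_y$, $P_{[i,i]}$ vanishes at two of the three points, and
\[
 P_{y'}(t_1)>0,\qquad P_y(t_1-1)<0,\qquad P_{[i,i]}(t_2)>0 .
\]
So the signs of $b(y')$, $b(y)$ and $b[i,i]$ give $u_0>0$, $u_1\geq0$ and $v>0$. Set
\[
 \Phi(\gamma)=u_0\gamma_{0,t_1}+u_1\gamma_{0,t_1-1}-v\,\tau_{t_2}(\gamma).
\]
The inequality in \eqref{eqn:Phi} follows from \eqref{eqn:I} and \eqref{eqn:II}. If $z\succeq y'$, then $z_1\leq t_1-1$ and $z_2\leq t_2$. If $z\preceq y$, then $z_1\geq t_1$ and $z_2\geq t_2$. Thus \eqref{eqn:trunc} gives the required values of $\Phi(\gamma^z)$.

\smallskip
\emph{Case 2: $l$ is finite and $y'=[i,l+1]$.} The roots of $y'$ are $t_1$ and $t_2-1$. Write
\[
 B_\nu(P)=uP(t_1)-v_0P(t_2)-v_1P(t_2-1).
\]
Since $P_{y'}(t_2)<0$ and $P_y(t_2-1)>0$, we get $v_0>0$ and $v_1\geq0$. Evaluating on the constant polynomial $1$ gives $u=1+v_0+v_1>0$. Set
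\[
 \Phi(\gamma)=u\gamma_{0,t_1}-v_0\tau_{t_2}(\gamma)-v_1\tau_{t_2-1}(\gamma).
\]
Again \eqref{eqn:I} and \eqref{eqn:II} give the inequality in \eqref{eqn:Phi}. Now $z\succeq y'$ means $z_1\leq t_1$ and $z_2\leq t_2-1$, and the values of $\Phi(\gamma^z)$ follow from \eqref{eqn:trunc} as before.

\smallskip
\emph{Case 3: $l=\infty$.} Here $P_y(t)=t-t_1$ and $P_{y'}(t)=t-t_1+1$. Write
\[
 B_\nu(P)=u_0P(t_1)+u_1P(t_1-1)-vP'' .
\]
Evaluating on $P_{y'}$, $P_y$ and $P_{[i,i]}$ gives $u_0>0$, $u_1\geq0$ and $v>0$. Set
\[
 \Phi(\gamma)=u_0\gamma_{0,t_1}+u_1\gamma_{0,t_1-1}.
\]
The second derivative of the Hilbert polynomial of $A$ is the rank of $A$, which is nonnegative because $A$ is a sheaf. So \eqref{eqn:I} gives $B_\nu(A)\leq\Phi(\gamma(F))$. If $z\succeq y'$, then $P_z''=0$ and $z_1\leq t_1-1$, whence $\Phi(\gamma^z)=b(z)$. If $z\preceq y$, then $z_1\geq t_1$, whence $\Phi(\gamma^z)=0$.
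\end{proof}

\begin{thm}\label{thm:B}
For $\alpha>0$ and $\beta\in\RR$ the following are equivalent.
\begin{enumerate}
\item $\alpha^2\geq(\beta-k)(k+1-\beta)$ for all $k\in\ZZ$.
\item For every coherent sheaf $F\in\cA_\beta$ and every $\nu\in\RR$,
\[
 \Lambda_F(\nu)\leq\sum_{z\in\cZ}q_z\max\{B_\nu(P_z),0\}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1), and let $\nu$ be general. If $k<s_1<s_2<k+1$ for an integer $k$, then \eqref{eqn:line} gives $\alpha^2<(\beta-k)(k+1-\beta)$, which is excluded. So $(s_1,s_2)$ contains an integer, and Proposition~\ref{prop:main} applies.

To pass to all $\nu$, take $M$ as in the proof of Theorem~\ref{thm:A}. The coefficients of $P_z$ in powers of $t-M$ lie between $0$ and $2P_z(M)$. By \eqref{eqn:dom} the series in (2) converges locally uniformly in $\nu$. Both sides of the inequality are therefore continuous, and (2) follows.

Conversely, suppose that $\alpha^2<(\beta-k)(k+1-\beta)$. Then $k<\beta<k+1$, and the Euler sequence gives an exact sequence
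\[
 0\to\OO(k+1)^{\oplus3}\to T_{\PP^2}(k)\to\OO(k)[1]\to0
\]
in $\cA_\beta$. Choose $\nu$ so that $c=k+\frac12$. Then $\rho<\frac12$, and $B_\nu$ takes the same value $\epsilon>0$ on $\OO(k)$ and on $\OO(k+1)$. For the supernatural bundle $F=T_{\PP^2}(k)$, the right-hand side in (2) is $B_\nu(F)=2\epsilon$, while $\Lambda_F(\nu)\geq3\epsilon$.
\end{proof}

Replacing the numerical terms by actual sheaves removes the restriction on $(\alpha,\beta)$. For each $z\in\cZ$ choose a supernatural sheaf $E_z$ of type $z$, and define $w_z>0$ by $w_z\gamma(E_z)=q_z\gamma^z$.

\begin{thm}\label{thm:C}
Let $F$ be a coherent sheaf on $\PP^2$, and suppose that $F$ and all the $E_z$ lie in $\cA_\beta$. Then
\[
 \Lambda_F(\nu)\leq\sum_{z\in\cZ}w_z\Lambda_{E_z}(\nu)
\]
for all $\alpha>0$ and all $\nu\in\RR$.
\end{thm}

\begin{proof}
First let $\nu$ be general. If $(s_1,s_2)$ contains no integer, then the two sides are equal, by Corollary~\ref{cor:linear} applied to $F$ and to each $E_z$. Otherwise Proposition~\ref{prop:main} gives
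\[
 \Lambda_F(\nu)\leq\sum_zw_z\max\{B_\nu(E_z),0\}\leq\sum_zw_z\Lambda_{E_z}(\nu).
\]
For arbitrary $\nu$, choose general values $\nu'>\nu$. The functions $\Lambda_{E_z}$ are non-increasing, so $\Lambda_F(\nu')\leq\sum_zw_z\Lambda_{E_z}(\nu)$. Now let $\nu'$ tend to $\nu$.
\end{proof}

\begin{cor}\label{cor:bundles}
Let $F$ be a vector bundle on $\PP^2$. Choose supernatural bundles $E_z$ and an integer $m>0$ such that all $mw_z$ are integers, and put $G=\bigoplus_zE_z^{\oplus mw_z}$. If $\beta<\mu(E_z)$ for all $z\in\cZ$, then $F$ and $G$ lie in $\cA_\beta$, and for every $\alpha>0$ the Harder--Narasimhan polygon of $F^{\oplus m}$ lies on or below that of $G$.
\end{cor}

\begin{proof}
By \cite[Theorem A]{AC}, the Mumford Harder--Narasimhan polygon of a vector bundle lies on or below the concave polygon with edges $w_z(\operatorname{rank}E_z,\deg E_z)$, and the two polygons have the same endpoints. Hence each $E_z$ is slope semistable, and $\mu_{\min}(F)\geq\min_z\mu(E_z)>\beta$. So $F$ and the $E_z$ lie in $\cA_\beta$. Theorem~\ref{thm:C} gives $\Lambda_{F^{\oplus m}}\leq\Lambda_G$, and $F^{\oplus m}$ and $G$ have the same Chern character.
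\end{proof}

\begin{rmk}
Applying Theorem~\ref{thm:C} in both directions to two supernatural bundles of the same type shows that $w_z\Lambda_{E_z}$ does not depend on the choice of $E_z$. The polygon of the model is thus determined by its cohomology table. It is the largest Harder--Narasimhan polygon of any vector bundle with that table.
\end{rmk}

The argument is specific to dimension two. In higher dimensions, the stability of line bundles no longer confines the cohomology of a Harder--Narasimhan step to so few degrees. We leave the following open.

\begin{question}
Does the analogue of Corollary~\ref{cor:bundles} hold for tilt stability on $\PP^n$ when $n\geq3$?
\end{question}

\end{document}
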